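\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\ILT}{\operatorname{ILT}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn-rem}[thm]{Definition-Remark}
\newtheorem{convention}[thm]{Convention}
\numberwithin{equation}{section}

\begin{document}

\title[Finiteness properties of train track maps]{A short proof of the finiteness properties of train track maps for graphs of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lustig has shown that an expanding train track map of a graph-of-groups with trivial edge groups has only finitely many INP paths, that every path becomes pseudo-legal after a time which depends only on its number of illegal turns, and that the non-persistent illegal turns disappear exponentially fast. We give a short, self-contained proof in the Bass-Serre tree. It requires only that the induced endomorphism of the fundamental group be injective.
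\end{abstract}

\subjclass[2020]{Primary 20F65, Secondary 20E36, 20E06, 20E08}
\keywords{train track, free product, Nielsen path, illegal turn}

\maketitle

\section{Introduction}
\label{intro}

Since the work of Bestvina and Handel \cite{BH}, train track maps have been the standard means of iterating a free group automorphism while keeping cancellation under control. They are also available for free products \cite{CT, FM, Ly}, where the graph is replaced by a graph-of-groups $\cG$ with trivial edge groups.

Under a train track map a path $\gamma$ cancels only at its illegal turns, and their number $\ILT(\gamma)$ never increases. It need not drop to zero, because of \emph{INP paths}: these have a single illegal turn and return to themselves after iteration and reduction. A legal concatenation of legal paths and INP paths is called \emph{pseudo-legal}.

For an expanding train track map of a finite graph, the number of INP paths and the time needed to make a path pseudo-legal are controlled by a pigeonhole argument among paths of bounded length. If $\cG$ has an infinite vertex group, there are in general infinitely many such paths. Lustig \cite{Lu} overcame this by a careful analysis of the turns that can occur near an illegal turn. The purpose of this paper is to replace that analysis by the following observation.

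\medskip

\emph{The subpath that is eventually cancelled at an illegal turn, once prolonged to an edge path, is determined by its projection to the finite graph underlying $\cG$.}

\medskip

The vertex groups then play no further role. The exponential decrease of illegal turns comes from a second observation.

\medskip

\emph{In the Bass-Serre tree distinct INP paths have distinct images, and the set of INP paths contained in a segment is additive modulo $2$, up to a bounded error.}

\medskip

We obtain the following theorem, whose terms are defined in sections \ref{prelims} and \ref{sec:INP}.

\begin{thm}
\label{main}
Let $\cG$ be a finite graph-of-groups with trivial edge groups, and let $f\colon \cG \to \cG$ be an expanding train track map which induces an injective endomorphism of $\pi_1\cG$. Then there is an integer $N \geq 1$ such that the following holds:
\begin{enumerate}
\item The set of INP paths in $\cG$ is finite.
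\item For every edge path or loop $\gamma$ and every $t \geq t(\gamma) := (\ILT(\gamma)+1)N$, the reduced image $[f^t(\gamma)]$ is pseudo-legal.
\item For $\hat t = 64N$ and every edge path or loop $\gamma$ one has
\[
\ILT([f^{\hat t}(\gamma)]) - q_\infty \;\leq\; \tfrac12\,\bigl(\ILT(\gamma) - q_\infty\bigr),
\qquad \text{where } q_\infty = \ILT([f^{t(\gamma)}(\gamma)]).
\]
In particular, if $[f^{t(\gamma)}(\gamma)]$ is legal, then $\ILT([f^{\hat t}(\gamma)]) \leq \frac12 \ILT(\gamma)$.
\end{enumerate}
\end{thm}

This contains Theorem 1.1 of \cite{Lu}, where $\pi_1 \cG$ is finitely generated and $f$ induces an automorphism. It also contains the sharper inequality of Proposition 5.4\,(3) there. We do not treat the algorithmic results of \cite{Lu}.

Apart from the Bass-Serre correspondence, the proof quotes no earlier result, but it borrows several ideas. The backtracking subpaths of section \ref{sec:cores}, and the self-map of a finite set used in Proposition \ref{no-loss}, come from \cite[\S\S4--5]{Lu}. The treatment of overlapping INP paths follows the classical case, see \cite[Lemma 3.26]{KL} and \cite[\S4.2]{LU}, and compare \cite[Lemma 4.2.6]{BFH}. Further comparisons are made in Remarks \ref{compare-1} and \ref{compare-2}.

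\section{The Bass-Serre tree, paths and loops, illegal turns}
\label{prelims}

Let $\Gamma$ be the finite connected graph underlying $\cG$, let $G = \pi_1\cG$, and let $T$ be the Bass-Serre tree. We give all edges length $1$ and write $|\gamma|$ for the length of a path $\gamma$. We work with a lift $F\colon T \to T$ of $f$, in terms of which our hypotheses read as follows.

\begin{convention}
\label{setting}
\begin{enumerate}
\item $G$ acts freely on the oriented edges of $T$, and the orbits are the oriented edges of $\Gamma$.
\item $F$ maps vertices to vertices, and each edge with constant speed onto a non-trivial edge path. There is an injective endomorphism $\Phi$ of $G$ with $F(gx) = \Phi(g)F(x)$ for all $g \in G$ and $x \in T$.
\item Every $F^t$ is injective on every edge ($f$ is a \emph{train track map}), and there is $k \geq 1$ with $|F^k(e)| \geq 2$ for every edge $e$ ($f$ is \emph{expanding}).
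\end{enumerate}
\end{convention}

Constant speed is the usual normalization \cite[\S2.3]{LU}, and it has no effect on the images of edge paths. Some normalization is needed for Theorem \ref{main}\,(1), and is implicit in \cite[Lemma 4.5]{Lu}, since otherwise $f$ could fix an interval around an endpoint of an INP path.

A reduced path in $\cG$ is a $G$-orbit of oriented segments $\gamma = [x,y]$ of $T$. Its reduced image is given by $[F^t(\gamma)] := [F^t(x), F^t(y)]$. We call $\gamma$ an \emph{edge path} if $x$ and $y$ are vertices. Two segments \emph{overlap} if they share more than a point.

A \emph{turn} is a pair of edges with a common initial vertex. It is \emph{illegal} if for some $t \geq 0$ their $F^t$-images begin with the same edge. A segment is \emph{legal} if it has no illegal turn in its interior, or equivalently, if every $F^t$ is injective on it. Images of legal segments are legal.

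The map $F$ does not shorten legal segments, and $F^k$ at least doubles their length. Indeed, $F$ stretches each edge $e$ by the integer factor $|F(e)|$, and if the first $k$ factors along the orbit of an interior point of $e$ were all equal to $1$, we would have $|F^k(e)| = 1$.

\smallskip

For any points $x_0, \dots, x_n$ of $T$ with $n \geq 1$, induction on $n$ shows:
\begin{equation}
\label{chain}
[x_0,x_n] \text{ is a concatenation of at most $n$ segments, each contained in some } [x_{i-1},x_i].
\end{equation}
Hence $\ell(x,y) := \ILT([x,y]) + 1$ is the least number $n \geq 1$ of legal segments in a chain from $x$ to $y$. (A similar function is used in \cite{LL}.) It is $G$-invariant and satisfies
\begin{equation}
\label{triangle}
\ell(x,z) \leq \ell(x,y) + \ell(y,z), \qquad \ell(F(x),F(y)) \leq \ell(x,y).
\end{equation}
The first inequality is an equality if $[x,z]$ has an illegal turn at $y$.

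A reduced \emph{loop} corresponds to the conjugacy class of some $g \in G$, and its reduced image to that of $\Phi(g)$. If $g$ is hyperbolic, the loop lifts to the axis of $g$, and $\ILT(g)$ is the number of illegal turns per period. If $g$ is elliptic, the loop is legal and $\ILT(g) = 0$. In both cases \eqref{triangle} gives, for every $x \in T$,
\begin{equation}
\label{loops}
\ILT(g) \;=\; \lim_{n\to\infty} \tfrac1n\, \ell(x, g^n x) \;=\; \inf_{n \geq 1} \tfrac1n\, \ell(x, g^n x).
\end{equation}
By \eqref{triangle} and \eqref{loops}, neither applying $f$ nor reducing a path or loop increases its number of illegal turns. We may therefore assume that all paths and loops are reduced.

\section{Overlapping edge images, backtracking subpaths, cores}
\label{sec:cores}

The following lemma is the source of all finiteness in this paper.

\begin{lem}
\label{rigid}
Fix integers $t,i,j \geq 1$ and two oriented edges of $\Gamma$. Up to translation by $G$, these edges have at most one pair of lifts $(e,e')$ such that the $i$-th edge of $F^t(e)$ is the $j$-th edge of $F^t(e')$.
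\end{lem}

\begin{proof}
Two such pairs can be translated to the form $(e,e')$ and $(e,ge')$. Then $F^t(e')$ and $\Phi^t(g)F^t(e')$ have the same $j$-th edge. So $\Phi^t(g)$ fixes an edge, whence $\Phi^t(g) = 1$ and $g = 1$.
\end{proof}

\begin{defn-rem}
\label{core}
A \emph{V-path} is a segment $\sigma = [x,y]$ with exactly one illegal turn. This turn lies at the \emph{tip} $z$ of $\sigma$, and $[z,x]$ and $[z,y]$ are the \emph{branches}. The map $F^t$ embeds each branch, and the two images intersect in a common initial segment $[F^t(z),c]$. The preimage of this segment in $\sigma$ is the \emph{backtracking subpath} $\sigma_t$.

The segments $\sigma_t$ increase with $t$, and we call the closure $\sigma_\infty$ of their union the \emph{core} of $\sigma$. The core is a V-path with tip $z$. Every V-path between $\sigma_\infty$ and $\sigma$ has the same backtracking subpaths as $\sigma$, and hence the same core. We denote by $\widehat\sigma$ the smallest edge path that contains $\sigma_\infty$.

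The set $F^t(\sigma)$ is a possibly degenerate tripod with center $c$. The leg $[F^t(z),c]$ forms a legal segment with each of the other two legs, and those two make up $\sigma' = [F^t(\sigma)]$. Any further identification therefore takes place within $\sigma'$, and there are two cases:
\begin{enumerate}
\item[(a)] $\sigma'$ is legal. Then $\sigma_\infty = \sigma_t$, so that $[F^t(\sigma_\infty)]$ is a point.
\item[(b)] $\sigma'$ is a V-path. Then $[F^t(\sigma_{t+s})] = \sigma'_s$ for all $s \geq 0$, and $[F^t(\sigma_\infty)] = \sigma'_\infty$.
\end{enumerate}
\end{defn-rem}

\begin{lem}
\label{bounded}
The cores of all V-paths have uniformly bounded length.
\end{lem}

\begin{proof}
By Lemma \ref{rigid} there are only finitely many orbits of pairs of edges whose $F^k$-images overlap. Let $C$ bound the lengths of the segments spanned by such pairs. If $\sigma_k$ is not a point, then the two outermost edges that overlap $\sigma_k$ form such a pair. Hence $|\sigma_k| \leq C$ for every V-path $\sigma$.

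We show by induction on $n$ that $|\sigma_{nk}| \leq 2C$ for every V-path $\sigma$. The case $n = 0$ is trivial. If $\sigma' = [F^k(\sigma)]$ is legal, then $\sigma_{(n+1)k} = \sigma_k$. Otherwise $F^k$ maps $\sigma_{(n+1)k} \smallsetminus \sigma_k$ injectively into $\sigma'_{nk}$ and at least doubles its length. Thus $|\sigma_{(n+1)k}| \leq C + \frac12|\sigma'_{nk}| \leq 2C$.
\end{proof}

\begin{lem}
\label{shadow}
Let $\sigma$ and $\tau$ be V-paths such that the two branches of $\widehat\sigma$ project to the same edge paths in $\Gamma$ as the two branches of $\widehat\tau$. Then $\widehat\tau$ is a translate of $\widehat\sigma$.
\end{lem}

\begin{proof}
Let $e_1 \cdots e_p$ and $e'_1 \cdots e'_{p'}$ be the branches of $\widehat\sigma$, oriented away from the tip. For all large $t$ the segment $\sigma_t$ overlaps both $e_p$ and $e'_{p'}$, so that $F^t(e_p)$ and $F^t(e'_{p'})$ share an edge. The images of the two branches start at the same point, and hence agree up to and including this edge. Put
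\[
m = \sum_{i<p} |F^t(e_i)|, \qquad m' = \sum_{i<p'} |F^t(e'_i)|,
\]
and suppose by symmetry that $m \geq m'$. Then the first edge of $F^t(e_p)$ is the $(m-m'+1)$-th edge of $F^t(e'_{p'})$.

The numbers $m$ and $m'$ depend only on $t$ and on the projections of the branches to $\Gamma$. If $t$ is large enough for both $\sigma$ and $\tau$, the two end edges of $\widehat\tau$ therefore satisfy the same relation. By Lemma \ref{rigid} they form a translate of the pair $(e_p, e'_{p'})$. Since an edge path in a tree is determined by its end edges, the lemma follows.
\end{proof}

\section{INP paths and pseudo-legal paths}
\label{sec:INP}

An \emph{INP path} is a V-path $\eta$ such that $[F^t(\eta)]$ is a translate of $\eta$ for some $t \geq 1$. Its endpoints need not be vertices. By \eqref{triangle} all reduced images of an INP path are V-paths, and hence again INP paths.

\begin{lem}
\label{INP-core}
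An INP path $\eta$ is the core of every V-path $\sigma$ that contains it. In particular, distinct INP subpaths of a segment have distinct tips.
\end{lem}

\begin{proof}
Since $[F^t(\eta)]$ is never legal, $\eta_t$ contains neither endpoint of $\eta$, and so $\sigma_t = \eta_t$ for all $t$. The length of $[F^t(\eta)]$ is periodic in $t$, and it is at least $2^{\lfloor t/k \rfloor}(|\eta| - |\eta_t|)$. Thus $|\eta_t| \to |\eta|$, which gives $\sigma_\infty = \eta$. For the last claim, take for $\sigma$ the union of the two maximal legal subsegments that meet at the tip.
\end{proof}

Let $\cC$ be the set of cores of those V-paths that are edge paths.

\begin{prop}
\label{finite}
The set $\cC$ consists of finitely many $G$-orbits, and it contains every INP path.
\end{prop}

\begin{proof}
If the V-path $\sigma$ is an edge path, then $\sigma_\infty \subset \widehat\sigma \subset \sigma$, so that $\sigma_\infty$ is the core of $\widehat\sigma$. By Lemma \ref{bounded} there are only finitely many possible projections to $\Gamma$ of the branches of $\widehat\sigma$. By Lemma \ref{shadow} there are thus only finitely many orbits of paths $\widehat\sigma$. Finally, by Lemma \ref{INP-core} an INP path is the core of the smallest edge path that contains it.
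\end{proof}

\begin{rem}
\label{compare-1}
Lemma \ref{rigid} extends \cite[Lemma 3.6\,(1)]{Lu} from turns to arbitrary pairs of edges. The estimate $|\sigma_k| \leq C$ is a form of bounded cancellation \cite{Co} (see \cite{Mu} for injective endomorphisms), and the induction that follows it is classical. Projections to $\Gamma$ are used in \cite{Sy}, where Nielsen paths are replaced by paths that are periodic only up to projection. Lemma \ref{shadow} shows that for cores the projection loses nothing. It takes the place of the essential vertices, the special turns and the analysis of extremal vertex transitions in \cite[\S\S3--4]{Lu}.
\end{rem}

\begin{defn-rem}
\label{pseudo-legal}
A segment or an axis is \emph{pseudo-legal} if each of its illegal turns is the tip of an INP subpath, and no two of these subpaths overlap. This is the same as being a legal concatenation of legal paths and INP paths.

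More generally, let $\gamma$ be a legal concatenation of legal paths and of V-paths $\eta^i$, and assume that each $[F^t(\eta^i)]$ is a V-path. Then no branch of any $\eta^i$ is cancelled completely, so the legal turns at the concatenation points survive. Hence $[F^t(\gamma)]$ is the legal concatenation of the paths $[F^t(\eta^i)]$ and of the images of the legal pieces.

In particular, if $\gamma$ is pseudo-legal, then so is $[F^t(\gamma)]$. It has the same number of illegal turns as $\gamma$, and its INP subpaths are the reduced images of those of $\gamma$.
\end{defn-rem}

\begin{prop}
\label{no-loss}
There is an integer $N \geq 1$ with the following property. If $\gamma$ is an edge path or a loop with $\ILT([F^N(\gamma)]) = \ILT(\gamma)$, then $[F^N(\gamma)]$ is pseudo-legal.
\end{prop}

\begin{proof}
Every sufficiently large $N$ satisfies:
\begin{enumerate}
\item[(i)] For each $\kappa \in \cC$ the segment $[F^N(\kappa)]$ is a point or an INP path.
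\item[(ii)] If $\kappa, \kappa' \in \cC$ overlap, then $\kappa_N \cap \kappa'_N \neq \emptyset$.
\end{enumerate}
Indeed, by Definition-Remark \ref{core} the map $\kappa \mapsto [F(\kappa)]$ induces a self-map of the finite set $(\cC/G) \cup \{\text{point}\}$. Under such a map every element becomes periodic in bounded time, which gives (i). The endpoints of the members of $\cC$ project to a finite subset of $\Gamma$, so all overlaps have length at least some $\delta > 0$. Thus (ii) holds as soon as $|\kappa| - |\kappa_N| < \delta/2$ for each of the finitely many orbits in $\cC$.

We may assume $q := \ILT(\gamma) \geq 1$. If $\gamma$ is a path, let $z_0, \dots, z_{q+1}$ be its endpoints and its illegal turns, in order. If $\gamma$ is a loop, let $z_i$, for $i \in \mathbb Z$, be the successive illegal turns on its axis. We claim that
\begin{equation}
\label{taut}
\ell(F^N(z_i), F^N(z_j)) = j - i \qquad \text{for all } i < j.
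\end{equation}
For a path and $(i,j) = (0,q+1)$ this is the hypothesis. For a loop and $j - i$ divisible by $q$ it follows from the hypothesis and \eqref{loops}. By \eqref{triangle} the equality passes from a pair $(i,j)$ to all pairs in between, which proves the claim.

Let $\kappa^i \in \cC$ be the core of the V-path $\sigma^i = [z_{i-1}, z_{i+1}]$. By \eqref{taut} the segment $[F^N(\sigma^i)]$ is a V-path. So $[F^N(\kappa^i)]$ is not a point, by Definition-Remark \ref{core}\,(b), and by (i) it is an INP path.

Only consecutive cores can overlap. If $\kappa^i$ and $\kappa^{i+1}$ do, then (ii) provides a point $w \in \sigma^i_N \cap \sigma^{i+1}_N$. Its image $F^N(w)$ lies on both of the legal segments $F^N([z_{i-1},z_i])$ and $F^N([z_{i+1},z_{i+2}])$. This gives $\ell(F^N(z_{i-1}), F^N(z_{i+2})) \leq 2$, contrary to \eqref{taut}.

Thus $\gamma$ is a legal concatenation of legal paths and the $\kappa^i$. By Definition-Remark \ref{pseudo-legal}, $[F^N(\gamma)]$ is pseudo-legal.
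\end{proof}

\section{The decrease of illegal turns}
\label{sec:decrease}

It remains to exclude that a few illegal turns slowly consume a long chain of INP paths.

\begin{lem}
\label{survive}
If a segment $\gamma$ is a concatenation, not necessarily legal, of $m$ pseudo-legal segments, then $\ILT([F^t(\gamma)]) \geq \ILT(\gamma) - 7(m-1)$ for all $t \geq 0$.
\end{lem}

\begin{proof}
We first note that $\eta \mapsto [F(\eta)]$ is injective on the set of INP paths in $T$. It is injective on their orbits, since these are periodic. If $[F(g\eta)] = [F(\eta)]$, then $\Phi(g)$ fixes an edge, so that $g = 1$. As the map commutes with reversal, it is also injective on unoriented INP paths.

Let $I(x,y)$ be the set of unoriented INP paths contained in $[x,y]$. By Lemma \ref{INP-core} it has at most $\ILT([x,y])$ elements, with equality if $[x,y]$ is pseudo-legal. For any points $x,y,z$ the symmetric difference satisfies
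\begin{equation}
\label{defect}
\#\bigl(I(x,y) \mathbin{\triangle} I(y,z) \mathbin{\triangle} I(x,z)\bigr) \leq 6.
\end{equation}
To see this, let $c$ be the center of the tripod spanned by $x,y,z$, and consider an INP path on one of the three sides. If it does not contain $c$ in its interior, then it lies in a leg, and hence on exactly two sides. Otherwise its tip is $c$, if that side has an illegal turn at $c$, or else the nearest illegal turn on that side before or after $c$. By Lemma \ref{INP-core} this leaves at most two INP paths per side.

Now let $[x_0,x_1], \dots, [x_{m-1},x_m]$ be the pseudo-legal pieces of $\gamma$. The sets $I(x_{j-1},x_j)$ are pairwise disjoint, and together they have at least $\ILT(\gamma) - (m-1)$ elements. By Definition-Remark \ref{pseudo-legal} their images are the sets $I(F^t(x_{j-1}),F^t(x_j))$. By injectivity these are again disjoint and of the same sizes, so their symmetric difference is their union. Applying \eqref{defect} $m-1$ times, we find that all but at most $6(m-1)$ elements of this union belong to $I(F^t(x_0),F^t(x_m))$.
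\end{proof}

For an edge path or loop $\gamma$ we put $q_t = \ILT([F^t(\gamma)])$, and we let $q_\infty$ be the eventual value of this non-increasing sequence. Let $N$ be as in Proposition \ref{no-loss}.

\begin{prop}
\label{decay}
Every edge path or loop $\gamma$ satisfies $q_{64N} - q_\infty \leq \frac12(q_0 - q_\infty)$.
\end{prop}

\begin{proof}
Let $\gamma$ first be an edge path. We claim that
\begin{equation}
\label{step}
q_N - q_\infty \leq 63\,(q_0 - q_N).
\end{equation}
Call an edge path \emph{stable} if its reduced $F^N$-image has the same number of illegal turns as the path itself. Legal edge paths are stable, so we can cut $\gamma$ at some of its illegal turns into stable pieces. We do so with the least possible number $n$ of pieces. By Proposition \ref{no-loss} each piece has a pseudo-legal reduced $F^N$-image. If $n = 1$, this gives $q_N = q_\infty$, so we assume $n \geq 2$.

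Group the pieces into consecutive pairs, with at most one piece left over. By minimality no pair forms a stable path, so $F^N$ lowers $\ell$ by at least $1$ on each pair. Since $\ell$ is additive over cuts at illegal turns, and subadditive on the images, we obtain
\[
q_0 - q_N \geq \lfloor n/2 \rfloor \geq n/3.
\]

On the other hand, by \eqref{chain} the path $[F^N(\gamma)]$ is a concatenation of at most $n$ subsegments of pseudo-legal segments. Cutting such a subsegment at its first and its last illegal turn gives at most three pseudo-legal segments, because an INP path cannot extend across a second illegal turn. Lemma \ref{survive} thus yields $q_N - q_\infty \leq 7 \cdot 3n$, and \eqref{step} follows.

Inequality \eqref{step} is equivalent to $q_N - q_\infty \leq \frac{63}{64}(q_0 - q_\infty)$. We apply it $64$ times, to the successive reduced $F^N$-images of $\gamma$. Since $(63/64)^{64} < 1/2$, this proves the proposition for edge paths. In particular,
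\[
2\,q_{64N} \leq q_0 + q_t \qquad \text{for every } t \geq 0.
\]
For a loop given by $g \in G$, we apply this last inequality to $[x, g^r x]$, where $x$ is a vertex. Dividing by $r$ and letting $r \to \infty$, we obtain from \eqref{loops} the same inequality for the loop. It remains to take $t$ large.
\end{proof}

\begin{rem}
\label{compare-2}
In \cite[Proposition 5.4]{Lu} the passage from one illegal turn to many is referred to the arguments known for finite graphs. For irreducible automorphisms of free products, Francaviglia, Martino and Syrigos \cite{FMS} count illegal turns in the presence of closed Nielsen paths, and they too use that the illegal turns of different periodic subpaths do not collide. Estimate \eqref{defect} is a set-valued version of the tripod argument behind Brooks' counting quasimorphisms \cite{Br}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
Statement (1) is contained in Proposition \ref{finite}.

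For (2), note that $q_0 \geq q_N \geq q_{2N} \geq \dots \geq 0$, so that $q_{jN} = q_{(j+1)N}$ for some $j \leq q_0$. By Proposition \ref{no-loss} the path or loop $[F^{(j+1)N}(\gamma)]$ is pseudo-legal. By Definition-Remark \ref{pseudo-legal} all later images are pseudo-legal too, and they have the same number of illegal turns.

In particular $q_{t(\gamma)} = q_\infty$, so that (3) is Proposition \ref{decay}.
\end{proof}

\end{document}
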